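\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\capac}{\operatorname{cap}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ze}{\zeta}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{majortheorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Radial moments of equilibrium measures]
{Radial moments of equilibrium measures and a conjecture of Pommerenke}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{capacity, equilibrium measure, univalent function, integral means}

\subjclass[2020]{Primary 31A15. Secondary 30C55, 30C50.}

\begin{abstract}
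Among plane continua of capacity $1$ with electrostatic centroid at the origin, we prove that a segment maximizes the equilibrium mean of every convex increasing function of $|z|^2$. In particular, $z+1/z$ has the largest $L^p$ mean on the unit circle in the class $\Sigma_0$, for every $p\geq 2$.

We also show that the segment is not extremal when $0<p<8/7$, even among continua that contain their centroid. This disproves Pommerenke's conjecture on the $L^1$ mean, and the moment conjecture of Baernstein, Laugesen and Pritsker.
\end{abstract}

\maketitle

\section{\bf Introduction}
\label{intro}

Let $K\subset\C$ be a continuum with more than one point, and write $\mu_K$ for its equilibrium measure. We call $K$ \emph{normalized} if
\[
\capac(K)=1 \qquad\text{and}\qquad \int_K z\,d\mu_K(z)=0 .
\]
The basic example is the segment $L=[-2,2]$, for which $d\mu_L=dx/(\pi\sqrt{4-x^2})$. We ask when $L$ maximizes a radial moment such as $\int_K|z|^p\,d\mu_K$ among normalized continua.

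This is also a question about the class $\Sigma_0$ of univalent functions
\[
F(z)=z+b_1z^{-1}+b_2z^{-2}+\cdots,\qquad |z|>1 .
\]
The set omitted by such an $F$ is a normalized continuum, and the unbounded complementary component of each normalized continuum is the range of such an $F$. In this correspondence
\begin{equation}\label{push}
\int_K f\,d\mu_K=\frac1{2\pi}\int_{-\pi}^{\pi}f(F(e^{i\theta}))\,d\theta ,
\end{equation}
and $L$ goes with $z+1/z$.

Baernstein, Laugesen and Pritsker solved the problem for moments of one coordinate.

\begin{theoremA}[{\cite[Theorem 2]{BLP}}]
If $K$ is a normalized continuum and $\phi:\R\to\R$ is convex, then
$\int_K\phi(\Real z)\,d\mu_K\leq\int_L\phi(x)\,d\mu_L$.
\end{theoremA}

Their goal had been the radial inequality
\begin{equation}\label{conj}
\int_K\phi(\log|z|)\,d\mu_K\leq\int_L\phi(\log|x|)\,d\mu_L .
\end{equation}
They conjectured that it holds for normalized $K$ containing the origin whenever $\phi$ and $\phi'$ are both convex \cite[Conjectures 1 and 2]{BLP}. The choice $\phi(t)=e^t$ is an older conjecture of Pommerenke, recorded in \cite[\S6]{BLP}: if $F\in\Sigma_0$ omits $0$, then
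\begin{equation}\label{pomm}
\frac1{2\pi}\int_{-\pi}^{\pi}|F(e^{i\theta})|\,d\theta\leq\frac4\pi .
\end{equation}
Pommerenke proved the bound $4.02/\pi$. Both conjectures are listed as open by Clark and Laugesen \cite{CL}.

Our two main results settle these conjectures in the negative and supply a sharp inequality to take their place.

\begin{majortheorem}\label{main}
Let $K$ be a normalized continuum, and let $\Phi:[0,\infty)\to\R$ be convex and nondecreasing. Then
\[
\int_K\Phi(|z|^2)\,d\mu_K(z)\leq\int_L\Phi(x^2)\,d\mu_L(x).
\]
If $\Phi$ is not constant on $[0,4]$, equality holds only when $K$ is a rotation of $L$.
\end{majortheorem}

\begin{majortheorem}\label{counter}
For each $p$ with $0<p<8/7$ there is a normalized continuum $K$, containing the origin, such that
\begin{equation}\label{fail}
\int_K|z|^p\,d\mu_K(z)>\int_L|x|^p\,d\mu_L(x).
\end{equation}
In particular, \eqref{conj} and \eqref{pomm} are false. If $K$ is not required to contain the origin, then \eqref{fail} occurs for each $p$ with $0<p<4/3$.
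\end{majortheorem}

Thus the segment is the most spread out continuum about its centroid when spread is measured by convex functions of the squared distance, but not when it is measured by the distance itself. Theorem~\ref{main} does not assume that $0\in K$.

In the class $S$, Baernstein's theorem \cite{Ba} shows that the Koebe function maximizes all convex integral means of $\log|f|$. Its consequence for equilibrium measures, due to Laugesen \cite{L}, gives \eqref{conj} for every convex $\phi$ when $K$ contains the origin and is symmetric about it \cite[Corollary 6.3]{BLP}. Without symmetry, the case $\Phi(u)=u$ of Theorem~\ref{main} follows from the area theorem, as observed in \cite[\S6]{BLP}, and the limiting case $\max_K|z|\leq2$ is classical. Some low even moments can be reached through Grunsky's inequalities. We know of no earlier result that covers all $p\geq2$.

As in \cite{BLP}, the proof of Theorem~\ref{main} examines a point where a difference of moments is maximal. Such a point now corresponds to a circle. The difficulty is that $L$ crosses this circle at two antipodal points, whereas connectedness gives $K$ only one crossing. Lemma~\ref{two} overcomes the lack of symmetry: any two crossings $z_1,z_2$ will do, provided $|\ze-z_1|^2$ and $|\ze-z_2|^2$ are not positively correlated under $\mu_K$. We then show that either such crossings exist or Theorem~A already suffices.

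The tools are collected in \S\ref{prelims} and \S\ref{estimates}. Theorem~\ref{main} is proved in \S\ref{proof1}, and is applied to integral means and coefficients in \S\ref{apps}. The examples for Theorem~\ref{counter}, in \S\ref{proof2}, are slightly bent segments with a short spike ending at the centroid. The exponents left undecided are discussed in \S\ref{open}.

\section{\bf Potential theoretic preliminaries}
\label{prelims}

In \S\S\ref{prelims}--\ref{proof1}, $K$ is a normalized continuum, $\ze=x+iy$ is the variable of integration, and
\[
\av{f}=\int_K f(\ze)\,d\mu_K(\ze),\qquad m=\av{|\ze|^2}.
\]
A continuum is regular for the Dirichlet problem (see \cite{Ran}), and so
\begin{equation}\label{zero}
\av{\log|\ze-z|}=0\qquad\text{for every } z\in K .
\end{equation}
Also $|\ze|\leq2$ on $K$; see \eqref{tip} below.

For a bounded continuous function $w$ on $\R$, put
\[
\Lambda w(t)=\int_0^\infty\frac{2w(t)-w(t+h)-w(t-h)}{h^2}\,dh
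\]
whenever the integral exists in $[-\infty,\infty]$. If $w$ is nonconstant and attains its maximum over $\R$ at $t$, then $\Lambda w(t)>0$. This observation plays the role that Hopf's lemma plays in \cite{BLP}.

\begin{lemma}\label{lambda}
Let $v:K\to[0,4]$ be continuous, and set
\[
w(t)=\av{(v-t)^+}-\int_L(x^2-t)^+\,d\mu_L,\qquad t\in\R .
\]
Then $\Lambda w(t)=\av{\log|v-t|}$ for $0<t<4$.
\end{lemma}

\begin{proof}
For real $u$ and $h>0$ we have
\[
2(u-t)^+-(u-t-h)^+-(u-t+h)^+=-(h-|u-t|)^+ ,
\]
and for $H>|u-t|$,
\[
-\int_0^H\frac{(h-|u-t|)^+}{h^2}\,dh=\log|u-t|-\log H+1-\frac{|u-t|}{H}.
\]
Integrate with $u=v$ against $\mu_K$ and with $u=x^2$ against $\mu_L$, subtract, and let $H\to\infty$. The term $\int_L\log|x^2-t|\,d\mu_L$ vanishes by \eqref{zero}, because $\pm\sqrt t\in L$.
\end{proof}

The next lemma is a quantitative form of Theorem~A.

\begin{lemma}\label{barrier}
Suppose the projection of $K$ onto the real axis contains $[-c,c]$, where $c>0$, and let $D=2-\av{x^2}$. Then for $0\leq t\leq c^2$,
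\[
\av{(x^2-t)^+}-\int_L(x^2-t)^+\,d\mu_L\leq-\frac{2D}{\pi}\arccos\frac{\sqrt t}{c}.
\]
\end{lemma}

\begin{proof}
Call the left side $w_1(t)$, for all $t\in\R$. Let $\eta$ be the equilibrium measure of $[0,c^2]$, and let $\omega(t)=\eta((t,\infty))$. For $0<t<c^2$ we have $\omega(t)=\frac2\pi\arccos(\sqrt t/c)$ and
\[
\Lambda\omega(t)=\text{p.v.}\int\frac{d\eta(u)}{u-t}=0 ,
\]
the potential of $\eta$ being constant there.

The function $\psi=w_1+D\omega$ vanishes for $t\leq0$, and is nonpositive for $t\geq c^2$ by Theorem~A. If it were positive somewhere, it would attain its maximum at some $t\in(0,c^2)$, with $\Lambda\psi(t)>0$. Choose $z_\pm\in K$ with $\Real z_\pm=\pm\sqrt t$. Lemma~\ref{lambda} and \eqref{zero} give
\[
\Lambda\psi(t)=\av{\log|x^2-t|}\leq\av{\log|\ze-z_+|}+\av{\log|\ze-z_-|}=0 ,
\]
a contradiction.
\end{proof}

Our main lemma is the counterpart of this last inequality for circles. Notice that $\av{|\ze-z|^2}=m+r^2$ when $|z|=r$, so that its hypothesis is a correlation condition.

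\begin{lemma}\label{two}
Suppose $z_1,z_2$ are distinct points of $K$ on the circle $|z|=r$, and that
\begin{equation}\label{corr}
\av{|\ze-z_1|^2|\ze-z_2|^2}\leq(m+r^2)^2 .
\end{equation}
Then $\av{\log\bigl||\ze|^2-r^2\bigr|}\leq0$.
\end{lemma}

\begin{proof}
After a rotation, $z_1$ and $z_2$ are the points $r(\pm\cos\beta+i\sin\beta)$, with $\cos\beta>0$. Put
\[
P=|\ze-z_1||\ze-z_2|,\qquad q=|\ze|^2-r^2,\qquad T=2ry-(|\ze|^2+r^2)\sin\beta .
\]
Then
\[
P^2=(|\ze|^2+r^2-2ry\sin\beta)^2-4r^2x^2\cos^2\beta=q^2\cos^2\beta+T^2 .
\]
Since the centroid is at the origin, $\av{T}=-(m+r^2)\sin\beta$. By the Cauchy--Schwarz inequality and \eqref{corr},
\[
\av{T^2/P^2}\geq\av{T}^2/\av{P^2}\geq\sin^2\beta .
\]
Hence $\av{q^2/P^2}\leq1$. Jensen's inequality gives $\av{\log|q|}\leq\av{\log P}$, and the right side is $0$ by \eqref{zero}.
\end{proof}

\section{\bf Estimates for the exterior mapping}
\label{estimates}

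Let $F\in\Sigma_0$ be the mapping associated with $K$. Rotate $K$ so that $b=b_1\geq0$, and write
\[
\sigma=\sum_{n\geq2}|b_n|^2,\qquad \delta=2-m .
\]
By \eqref{push}, $m=1+b^2+\sigma$ and $\av{\ze^2}=2b$. The area theorem says that
\begin{equation}\label{area}
\sum_{n\geq2}n|b_n|^2\leq1-b^2 ,
\end{equation}
and so $2\sigma\leq1-b^2=\delta+\sigma$. It follows that $0\leq1-b^2\leq2\delta$. In particular $\delta>0$ unless $K=L$. When $\delta\leq1/2$ we obtain
\begin{equation}\label{by}
b\geq\sqrt{1-2\delta},\qquad
\av{y^2}=\frac{m-2b}{2}\leq1-\frac\delta2-\sqrt{1-2\delta}.
\end{equation}
The last expression is a convex increasing function of $\delta$ that vanishes at $0$.

\begin{lemma}\label{fourth}
{\rm(a)} $\av{|\ze|^4}-m^2\leq2$.

\noindent{\rm(b)} Suppose $|z_1|=|z_2|=r\geq1$, $\Real z_1>0>\Real z_2$, and $|\Imag z_j|\leq Y\leq r$ for $j=1,2$. Then \eqref{corr} holds provided
\begin{equation}\label{cond}
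2+(7+2b^2)Y^2\leq2r^2(1+b)^2 .
\end{equation}
\end{lemma}

\begin{proof}
For arbitrary $e_1,e_2\in\C$, expand
\[
F^2-e_1F+e_2=z^2-e_1z+(2b+e_2)+\sum_{n\geq1}c_nz^{-n},\qquad c_1=2b_2-e_1b .
\]
The area theorem for polynomials in $F$, which is the usual route to Grunsky's inequalities \cite[Chapter 4]{Du}, gives $\sum n|c_n|^2\leq2+|e_1|^2$. Hence $2\sum|c_n|^2\leq2+|e_1|^2+|c_1|^2$, and by Parseval's identity
\begin{equation}\label{parseval}
\av{|\ze^2-e_1\ze+e_2|^2}\leq2+\tfrac32|e_1|^2+|2b+e_2|^2+\tfrac12|c_1|^2 .
\end{equation}
Taking $e_1=e_2=0$ yields $\av{|\ze|^4}\leq2+4b^2+2\sigma\leq6-4\delta\leq m^2+2$, which is (a).

For (b), write $z_1=re^{i\varphi_1}$ and $z_2=-re^{i\varphi_2}$ with $|\varphi_j|<\pi/2$. Take $e_1=z_1+z_2$ and $e_2=z_1z_2$, and put $A_\pm=r^2\sin^2\frac12(\varphi_1\pm\varphi_2)$. Then
\[
|e_1|^2=4A_-,\qquad |2b+e_2|^2=4b^2+r^4-4br^2+8bA_+ ,
\]
and $A_++A_-=r^2-r^2\cos\varphi_1\cos\varphi_2\leq Y^2$. Further,
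\begin{align*}
\tfrac12|c_1|^2&\leq2|b_2|^2+2b|b_2||e_1|+\tfrac12b^2|e_1|^2
\leq(2+4b^2)\sigma+\bigl(\tfrac14+\tfrac12b^2\bigr)|e_1|^2,\\
(m+r^2)^2&\geq(1+b^2+r^2)^2+(2+4b^2)\sigma ,
\end{align*}
where the second line uses $r\geq1\geq b$. So by \eqref{parseval}, the left side of \eqref{corr} minus the right side is at most
\[
2-(1-b^2)^2-2r^2(1+b)^2+(7+2b^2)A_-+8bA_+ .
\]
Since $8b\leq7+2b^2$, this is nonpositive under \eqref{cond}.
\end{proof}

Next we locate $K$. The first two estimates below come from classical arguments, those of Bieberbach and of Valiron--Landau and Fekete--Szeg\H{o} respectively.

\begin{lemma}\label{locate}
For every $\ze=x+iy\in K$ and every $\tau\geq0$,
\begin{gather}
|\ze|^2+3\,|b-\ze^2/4|^2\leq4, \label{tip}\\
|y|\leq\tfrac14e^\tau(1-b)+\bigl(\tau+\tfrac32\bigr)e^{-\tau}. \label{height}
\end{gather}
Moreover, the projection of $K$ onto the real axis contains $[-c_0,c_0]$, where
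\begin{equation}\label{width}
c_0=\tfrac45(1+b)-\sqrt{(1-b^2)/12}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{tip} is the area theorem for the odd univalent function
\[
\sqrt{F(z^2)-\ze}=z-\tfrac12\ze z^{-1}+\bigl(\tfrac12b-\tfrac18\ze^2\bigr)z^{-3}+\cdots .
\]

The function $1/(F(1/z)-\ze)=z+a_2z^2+a_3z^3+\cdots$ belongs to $S$, with $a_2=\ze$ and $a_2^2-a_3=b$. On a dense subclass of $S$, Loewner's formulas \cite[Chapter 3]{Du} give
\[
a_2=-2\int_0^\infty e^{-t}e^{i\theta(t)}\,dt,\qquad
a_2^2-a_3=2\int_0^\infty e^{-2t}e^{2i\theta(t)}\,dt
\]
with $\theta(t)$ real. Put $u=e^{-t}|\sin\theta(t)|$. Then
\[
|\Imag a_2|-\tfrac14e^\tau\bigl(1-\Real(a_2^2-a_3)\bigr)\leq\int_0^\infty(2u-e^\tau u^2)\,dt .
\]
The integrand is at most $e^{-\tau}$ for $t\leq\tau$, and at most $2e^{-t}-e^{\tau-2t}$ for $t>\tau$. So the integral is at most $(\tau+\frac32)e^{-\tau}$. This bound extends to all of $S$ by density, which proves \eqref{height}.

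Finally, the kernel
\[
k(\theta)=\tfrac1{10}|1+2e^{i\theta}+2e^{2i\theta}+e^{3i\theta}|^2
=1+\tfrac85\cos\theta+\tfrac45\cos2\theta+\tfrac15\cos3\theta
\]
is nonnegative with mean $1$. Therefore
\[
\max_Kx\geq\frac1{2\pi}\int_{-\pi}^\pi k(\theta)\Real F(e^{i\theta})\,d\theta
=\tfrac45(1+b)+\tfrac25\Real b_2+\tfrac1{10}\Real b_3\geq c_0 ,
\]
by \eqref{area} and the Cauchy--Schwarz inequality. The same holds for $-K$, which has the same $b$. The projection is an interval, so it contains $[-c_0,c_0]$.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}}
\label{proof1}

Rotate $K$ as in \S\ref{estimates} and assume $K\neq L$, so that $\delta>0$. Define
\[
w(t)=\av{(|\ze|^2-t)^+}-\int_L(x^2-t)^+\,d\mu_L .
\]
On $[0,4]$ we can write $\Phi(u)=\Phi(0)+\int_{[0,4)}(u-t)^+\,d\nu(t)$ with a nonnegative measure $\nu$, which is nonzero unless $\Phi$ is constant there. Thus both assertions of the theorem follow once we show that $w<0$ on $[0,4)$.

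Suppose this is false. The function $w$ is continuous, equals $-\delta$ on $(-\infty,0]$, and vanishes on $[4,\infty)$. Hence it attains its maximum over $\R$ at some $t\in(0,4)$, and $w(t)\geq0$. Fix this $t$ and write
\[
t=r^2=2+2\cos\alpha,\qquad 0<\alpha<\pi,\qquad s=\alpha/\pi=\mu_L(\{x^2>t\}).
\]
Let $E=\{\ze\in K:|\ze|>r\}$ and $K_r=\{\ze\in K:|\ze|\geq r\}$.

\subsection{Consequences of maximality}
Lemma~\ref{lambda} gives
\begin{equation}\label{positive}
\av{\log\bigl||\ze|^2-r^2\bigr|}=\Lambda w(t)>0 .
\end{equation}
The right and left derivatives of $w$ at $t$ are $s-\mu_K(E)\leq0$ and $s-\mu_K(K_r)\geq0$. Since $E\subset K_r$, we get $\mu_K(E)=s$. The inequality $w(t)\geq0$ therefore becomes
\begin{equation}\label{big}
\int_E|\ze|^2\,d\mu_K\geq\int_{\{x^2>t\}}x^2\,d\mu_L=\frac{2(\alpha+\sin\alpha)}{\pi}.
\end{equation}
The left side is at most $m$. By Lemma~\ref{fourth}(a) and the Cauchy--Schwarz inequality, it is also at most $sm+\sqrt{2s(1-s)}$. Since $m=2-\delta$, these two bounds give
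\begin{gather}
\delta\leq\frac2\pi(\pi-\alpha-\sin\alpha), \label{d1}\\
\alpha\delta\leq N(\alpha):=\sqrt{2\alpha(\pi-\alpha)}-2\sin\alpha . \label{d2}
\end{gather}

\subsection{Small circles}
Suppose $\alpha\geq2$. Then $r\leq2\cos1<1.081$, and $\delta<0.15$ by \eqref{d1}. From \eqref{by} and the convexity noted after it,
\[
b^2\geq0.7,\qquad \av{y^2}\leq\tfrac35\delta .
\]
Hence $c_0>1.31$ in \eqref{width}, and $D=\delta+\av{y^2}\geq\frac83\av{y^2}$. Now $r/c_0<0.826<\cos(3\pi/16)$. Since $(|\ze|^2-t)^+\leq(x^2-t)^++y^2$, Lemma~\ref{barrier} gives
\[
w(t)<-\tfrac38D+\av{y^2}\leq0 ,
\]
a contradiction.

\subsection{Large circles}
From now on $\alpha<2$, so that $r>1$.

\begin{claim}
There is a number $Y<r$ satisfying \eqref{cond} such that $|y|\leq Y$ on $K_r$. In addition, $\delta\leq0.347$ if $\alpha\geq\pi/3$, and $y^2\leq4-|\ze|^2$ on $K_r$ if $\alpha<\pi/3$.
\end{claim}

\begin{proof}[Proof of the Claim]
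We justify the following table.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{range of }\alpha & t\geq & \delta\leq & b\geq & \tau & Y^2 & \eqref{cond}\\ \hline
{[3/2,\,2]} & 1.16 & 1/6 & 0.816 & 2 & 0.67 & 7.59<7.65\\
{[6/5,\,3/2]} & 2.14 & 1/4 & 0.707 & 3/2 & 1 & 10.00<12.47\\
{[\pi/3,\,6/5]} & 2.72 & 0.347 & 0.553 & 3/2 & 1.37 & 12.43<13.12\\
(0,\,\pi/3) & 3 & & 0 & & 0.55 & 5.85<6
\end{array}
\]
On $[\pi/3,2]$ the function $N$ is convex, because
\[
N''(\alpha)=2\sin\alpha-\pi^2\bigl(2\alpha(\pi-\alpha)\bigr)^{-3/2}\geq\sqrt3-\frac{27}{8\pi}>0 .
\]
So the bounds on $\delta$ follow from \eqref{d2} and the endpoint values
\[
N(\pi/3)<0.363,\quad N(6/5)<0.295,\quad N(3/2)<0.225,\quad N(2)<0.319 .
\]
In the first three rows, the bound on $b$ comes from \eqref{by}, and $|y|\leq Y$ comes from \eqref{height} with the listed $\tau$.

For the last row, let $\ze\in K_r$, so that $|\ze|^2\geq3$. By \eqref{tip}, $|b-\ze^2/4|^2\leq1/3<(3/4)^2$. As $b\geq0$, this forces $\Real\ze^2>0$, whence $x^2>3/2$. Taking imaginary parts in \eqref{tip} gives $x^2y^2\leq\frac43(4-|\ze|^2)$. Therefore
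\[
y^2\leq\tfrac89(4-|\ze|^2)\leq\tfrac89,\qquad y^2(3-y^2)\leq\tfrac43 ,
\]
and these inequalities imply $y^2<0.55$.

The last column compares the two sides of \eqref{cond} at the listed values of $t=r^2$ and $b$. This is enough, because $Y^2<t$ in every row and so the right side minus the left side increases with $t$ and with $b$.
\end{proof}

By the Claim, $K_r$ does not meet the imaginary axis. It is nonempty since $\mu_K(E)>0$. Two cases remain.

\medskip\noindent\emph{Case 1: $K_r$ has points on both sides of the imaginary axis.}
The set $K_r\cap\{x>0\}$ is closed and nonempty, and is not all of $K$. If it missed the circle $|\ze|=r$, it would also be relatively open in $K$, which is impossible because $K$ is connected. So $K$ contains a point $z_1$ of that circle with $\Real z_1>0$, and likewise a point $z_2$ with $\Real z_2<0$. The Claim and Lemma~\ref{fourth}(b) give \eqref{corr}. Now Lemma~\ref{two} contradicts \eqref{positive}.

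\medskip\noindent\emph{Case 2: $K_r$ lies on one side of the imaginary axis.}
Replacing $K$ by $-K$ if necessary, we may suppose $x>0$ on $E$. For $a\geq0$ the function $((x^+)^2-a)^+$ is convex, so by Theorem~A
\[
\int_Ex^2\,d\mu_K\leq as+\int_L\bigl((x^+)^2-a\bigr)^+\,d\mu_L .
\]
With $a=0$ the right side is $1$. If $\alpha\leq\pi/2$, then with $a=4\cos^2\alpha$ it is $(2\alpha+\sin2\alpha)/\pi$. Subtracting from \eqref{big}, we find
\begin{equation}\label{ylarge}
\int_Ey^2\,d\mu_K\geq
\begin{cases}
2/\pi, & \alpha\geq\pi/2,\\
2\sin\alpha\,(1-\cos\alpha)/\pi, & \alpha\leq\pi/2 .
\end{cases}
\end{equation}

If $\alpha\geq\pi/3$, the right side is at least $\sqrt3/(2\pi)>0.275$. But $\delta\leq0.347$, so $\av{y^2}<0.274$ by \eqref{by}. This is a contradiction.

If $\alpha<\pi/3$, the Claim and \eqref{big} give
\[
\int_Ey^2\,d\mu_K\leq4s-\int_E|\ze|^2\,d\mu_K\leq\frac{2(\alpha-\sin\alpha)}{\pi}.
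\]
With \eqref{ylarge}, this says that $2\sin\alpha-\sin\alpha\cos\alpha-\alpha\leq0$. However, that function vanishes at $0$ and has derivative $2\cos\alpha\,(1-\cos\alpha)>0$ on $(0,\pi/3)$. This last contradiction proves Theorem~\ref{main}. \qed

\section{\bf Applications of Theorem~\ref{main}}
\label{apps}

For $p>-1$, write
\[
\ell_p=\int_L|x|^p\,d\mu_L=\frac{2^p\,\Gamma((p+1)/2)}{\sqrt\pi\,\Gamma(p/2+1)} .
\]
Then $\ell_1=4/\pi$ and $\ell_{2k}=\binom{2k}{k}$, and
\begin{equation}\label{rec}
\ell_{p-2}=\frac{p}{4(p-1)}\,\ell_p,\qquad p>1 .
\end{equation}

\subsection{Integral means}

\begin{corollary}\label{means}
Let $F\in\Sigma_0$. For every $p\geq2$,
\[
\frac1{2\pi}\int_{-\pi}^\pi|F(e^{i\theta})|^p\,d\theta\leq\ell_p ,
\]
with equality only for the rotations of $z+1/z$. For every set $A\subset[-\pi,\pi]$ of measure $2\alpha$ we have the sharp bound
\[
\int_A|F(e^{i\theta})|^2\,d\theta\leq4(\alpha+\sin\alpha).
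\]
\end{corollary}

\begin{proof}
For the first inequality take $\Phi(u)=u^{p/2}$. For the second, use $|F|^2\leq t+(|F|^2-t)^+$ with $t=2+2\cos\alpha$, and take $\Phi(u)=(u-t)^+$. Equality holds for $z+1/z$ when $A=\{\theta:4\cos^2\theta>t\}$.
\end{proof}

\subsection{Coefficients of inverse functions}

Let $G$ be the inverse of $F\in\Sigma_0$, and expand near infinity:
\[
G(w)=w+\sum_{n\geq1}B_nw^{-n},\qquad \log\frac{G(w)}{w}=-\sum_{n\geq2}\gamma_nw^{-n}.
\]
The $\gamma_n$ are also the coefficients of the Green's function $\log|G|$. Springer \cite{Sp} conjectured that $|B_{2k-1}|\leq(2k-2)!/(k!\,(k-1)!)$, the value attained for $z+1/z$. Kubota \cite{Ku} and Schober \cite{Sc} proved this for small $k$. We obtain it for all $k$ up to a factor that tends to $1$, together with the sharp bound on $\gamma_{2k}$.

\begin{corollary}
For $F\in\Sigma_0$ and $k\geq1$,
\[
|\gamma_{2k}|\leq\frac1{2k}\binom{2k}{k},\qquad
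|B_{2k-1}|\leq\sqrt{\frac{2k}{2k-1}}\;\frac{(2k-2)!}{k!\,(k-1)!}.
\]
The first inequality is an equality for $z+1/z$.
\end{corollary}

\begin{proof}
Substituting $w=F(z)$ in Cauchy's formula and integrating by parts gives
\[
n\gamma_n=\frac1{2\pi}\int_{-\pi}^\pi F(e^{i\theta})^n\,d\theta,\qquad
nB_n=-\frac1{2\pi}\int_{-\pi}^\pi F(e^{i\theta})^ne^{i\theta}\,d\theta .
\]
For $n\geq2$, both are at most $\ell_n$ in modulus by Corollary~\ref{means}. The Cauchy--Schwarz inequality and \eqref{rec} give
\[
\ell_{2k-1}\leq\sqrt{\ell_{2k-2}\,\ell_{2k}}=\frac12\binom{2k}{k}\sqrt{\frac{2k}{2k-1}},
\]
which yields the second bound for $k\geq2$. For $k=1$ it follows from $|B_1|=|b_1|\leq1$.
\end{proof}

\section{\bf Proof of Theorem~\ref{counter}}
\label{proof2}

The example of Hayman and Jenkins used in \cite[\S6]{BLP} shows that \eqref{conj} fails for some convex $\phi$ when the origin is a tip of $K$. We also put a tip at the origin, but we keep $K$ close to a segment. Throughout this section $p$ is fixed and $c\to0^+$.

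\subsection{The construction}
The function
\[
f(u)=u-\frac{1-c^2}{u-c}
\]
belongs to $\Sigma_0$. Indeed, if $f(u)=f(v)$ with $u\neq v$, then $v=(cu-1)/(u-c)$, which lies in the unit disk when $|u|>1$. The omitted set of $f$ is a circular arc.

For $\rho>1$, define $\lambda$ by $4\lambda=\rho+\rho^{-1}+2$, and define $H$ by
\[
H+H^{-1}+2=\lambda(z+z^{-1}+2).
\]
Then $H$ maps $\{|z|>1\}$ conformally onto $\{|u|>1\}\setminus(1,\rho]$, and
\[
H(z)=\lambda z+\kappa+O(1/z),\qquad \kappa=2(\lambda-1)=\frac{(\rho-1)^2}{2\rho}.
\]
By the implicit function theorem at $(c,\rho)=(0,1)$, the equation $f(\rho)=\kappa$ has a solution $\rho=1+h$ with $h=c/2+O(c^2)$. With this $\rho$, put
\[
F(z)=\frac{f(H(z))-\kappa}{\lambda}.
\]
Then $F\in\Sigma_0$, and $F$ omits $0$ because $H$ omits $\rho$. Its omitted set $K$ is a circular arc with a short segment attached at the midpoint, and the free end of that segment is the origin.

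\subsection{Boundary values}
Since $f(\rho)=\kappa$, we can factor
\[
f(u)-\kappa=\frac{(u-\rho)(u+\rho')}{u-c},\qquad \rho\rho'=1-c^2-\kappa c .
\]
Thus $\rho'=1-c/2+O(c^2)$ and $\rho\rho'=1-c^2+O(c^3)$.

By symmetry it suffices to consider $0\leq\theta\leq\pi$. The point $u=H(e^{i\theta})$ satisfies $u+u^{-1}+2=4\lambda\cos^2(\theta/2)$. Define $\theta_0$ by $\lambda\cos^2(\theta_0/2)=1$, so that $\theta_0/h\to1$. For $\theta\geq\theta_0$ we have $|u|=1$, and hence
\begin{align*}
|u-\rho|^2&=4\rho\lambda\sin^2(\theta/2),\\
|u+\rho'|^2&=4\rho'\lambda\bigl(\cos^2(\theta/2)+\varepsilon^2\bigr),\qquad
\varepsilon=\frac{1-\rho'}{2\sqrt{\rho'\lambda}}=\frac c4+O(c^2),\\
|u-c|^2&=1-2c\cos\theta+c^2+O(c^3).
\end{align*}
Therefore $|F(e^{i\theta})|^2=A(\theta)\Pi(\theta)(1+O(c^3))$, uniformly on $[\theta_0,\pi]$, where
\[
A=4\sin^2\theta+16\varepsilon^2\sin^2(\theta/2),\qquad
\Pi=\frac{1-c^2}{1-2c\cos\theta+c^2}.
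\]
We have
\[
\Pi^{p/2}=1+pc\cos\theta+c^2\bigl(\tfrac12p(p+2)\cos^2\theta-p\bigr)+O(c^3).
\]
With respect to the weight $\sin^p\theta$ on $[0,\pi]$, the means of $\cos\theta$ and $\cos^2\theta$ are $0$ and $1/(p+2)$. So
\[
\frac1\pi\int_0^\pi(2\sin\theta)^p\,\Pi^{p/2}\,d\theta=\ell_p\bigl(1-\tfrac12pc^2\bigr)+O(c^3).
\]
Consequently
\begin{equation}\label{expand}
\int_K|z|^p\,d\mu_K-\ell_p=I_1+I_2-\tfrac12p\,\ell_p\,c^2+O(c^3),
\end{equation}
where
\begin{align*}
I_1&=\frac1\pi\int_0^\pi\bigl(A^{p/2}-(2\sin\theta)^p\bigr)\Pi^{p/2}\,d\theta,\\
I_2&=\frac1\pi\int_0^{\theta_0}\bigl(|F(e^{i\theta})|^p-(A\Pi)^{p/2}\bigr)\,d\theta .
\end{align*}
The integrand of $I_1$ is nonnegative. On $[0,\theta_0]$ we have $u\in[1,\rho]$, so both $|F|$ and $\sqrt A$ are $O(c)$ there. Thus $I_2=O(c^{1+p})$.

\subsection{The exponents $1\leq p<8/7$}
Since $16\varepsilon^2/c^2\to1$, Fatou's lemma gives
\begin{equation}\label{fatou}
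\liminf_{c\to0^+}\frac{I_1}{c^2}\geq\frac p{2\pi}\int_0^\pi(2\sin\theta)^{p-2}\sin^2(\theta/2)\,d\theta .
\end{equation}
When $p=1$ this integral diverges at $\theta=\pi$, while all other terms on the right of \eqref{expand} are $O(c^2)$. So \eqref{fail} holds for small $c$, and Pommerenke's conjecture is disproved.

When $p>1$, the right side of \eqref{fatou} equals $\frac14p\,\ell_{p-2}$, and $I_2=o(c^2)$. By \eqref{rec},
\[
\liminf_{c\to0^+}\frac1{c^2}\left(\int_K|z|^p\,d\mu_K-\ell_p\right)
\geq\frac{p\,\ell_p}{2}\left(\frac{p}{8(p-1)}-1\right),
\]
which is positive for $p<8/7$.

\subsection{The exponents $0<p<1$}
Now the terms of order $h^{1+p}$ dominate in \eqref{expand}. In $I_1$ substitute $\theta=\pi-h\xi$. Then $A/(2h)^2\to1+\xi^2$.

In $I_2$ substitute $\theta=h\xi$. For $0<\xi<1$ we have $A/(2h)^2\to\xi^2$, and
\[
\frac{(u-1)^2}{u}=4\lambda\cos^2(\theta/2)-4=h^2(1-\xi^2)+o(h^2).
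\]
The factorization of $f-\kappa$ then shows that $|F|/(2h)\to1-\sqrt{1-\xi^2}$.

Define $a(\xi)=\frac12\log(1+\xi^{-2})$ for $\xi>0$. Define $d(\xi)=\log\bigl((1+\sqrt{1-\xi^2})/\xi\bigr)$ for $0<\xi<1$, and $d(\xi)=0$ for $\xi\geq1$. Fatou's lemma for $I_1$ and bounded convergence for $I_2$ give
\begin{align*}
\liminf_{c\to0^+}\frac{\pi(I_1+I_2)}{2^ph^{1+p}}
&\geq\int_0^\infty\xi^p\bigl[(e^{pa}-1)-(1-e^{-pd})\bigr]\,d\xi\\
&\geq p\int_0^\infty\xi^p(a-d)\,d\xi .
\end{align*}
Both $a$ and $d$ have integral $\pi/2$. Their difference $a-d$ increases on $(0,1)$ from $-\log2$, and is positive on $[1,\infty)$. So it changes sign exactly once, at some $\xi_0$, from negative to positive. The last integral therefore equals $\int_0^\infty(\xi^p-\xi_0^p)(a-d)\,d\xi>0$, and \eqref{fail} follows.

The function $\phi(t)=e^{pt}$ and its derivative are convex, so each of these examples contradicts the conjectured inequality \eqref{conj}.

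\subsection{Continua that need not contain the origin}
Take $F=f$. Then $f(u)=(u-\rho_+)(u+\rho_-)/(u-c)$, with $\rho_\pm=1\pm c/2+O(c^2)$ and $\rho_+\rho_-=1-c^2$. Hence $|f(e^{i\theta})|^2=A\Pi$, where now
\[
A=16\bigl(\sin^2(\theta/2)+\varepsilon_+^2\bigr)\bigl(\cos^2(\theta/2)+\varepsilon_-^2\bigr),\qquad
\varepsilon_\pm=\frac c4+O(c^2).
\]
Formula \eqref{expand} holds with this $A$ and with $I_2=0$. Since $(A-4\sin^2\theta)/c^2\to1$, inequality \eqref{fatou} holds with the factor $\sin^2(\theta/2)$ removed. Its right side is then infinite for $0<p\leq1$, and equals $p^2\ell_p/(8(p-1))$ for $p>1$. This exceeds $\frac12p\,\ell_p$ when $p<4/3$, and Theorem~\ref{counter} is proved. \qed

\section{\bf Remaining questions}
\label{open}

Our results do not decide whether $L$ maximizes the $p$th moment for $4/3\leq p<2$, or for $8/7\leq p<2$ among continua containing the origin. We do not claim that $4/3$, $8/7$ or $2$ is the exact threshold.

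The supremum in Pommerenke's problem is now known to lie in $(4/\pi,\,4.02/\pi]$, but its value and the extremal continua remain to be found. Finally, Corollary~\ref{means} concerns the unit circle, and we have not proved that $z+1/z$ is extremal on the circles $|z|=R>1$.

\begin{thebibliography}{9}

\bibitem{Ba}
A. Baernstein II, \emph{Integral means, univalent functions and circular symmetrization}, Acta Math. \textbf{133} (1974), 139--169.

\bibitem{BLP}
A. Baernstein II, R. S. Laugesen and I. E. Pritsker, \emph{Moment inequalities for equilibrium measures in the plane}, Pure Appl. Math. Q. \textbf{7} (2011); arXiv:math/0702456.

\bibitem{CL}
C. Clark and R. S. Laugesen, \emph{Balls minimize moments of logarithmic and Newtonian equilibrium measures}, arXiv:2403.12867.

\bibitem{Du}
P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{Ku}
Y. Kubota, \emph{Coefficients of meromorphic univalent functions}, K\=odai Math. Sem. Rep. \textbf{28} (1977), 253--261.

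\bibitem{L}
R. S. Laugesen, \emph{Extremal problems involving logarithmic and Green capacity}, Duke Math. J. \textbf{70} (1993), 445--480.

\bibitem{Ran}
T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{Sc}
G. Schober, \emph{Coefficients of inverses of meromorphic univalent functions}, Proc. Amer. Math. Soc. \textbf{67} (1977), 111--116.

\bibitem{Sp}
G. Springer, \emph{The coefficient problem for schlicht mappings of the exterior of the unit circle}, Trans. Amer. Math. Soc. \textbf{70} (1951), 421--450.

\end{thebibliography}

\end{document}
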